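\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diag}{\operatorname{diag}}

\title{On the unitary group of the Burau representation modulo three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, using no computer, of the Cooper--Long presentation for the unitary group of Squier's form over $\Z_3[t,t^{-1}]$, and we write out its infinite family of relations. The tools are nine reflections and a height function on a Euclidean building. We also check by hand that the Burau representation of $B_4$ is not faithful modulo $3$.
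\end{abstract}

\section{Introduction}

The Burau representation $\beta_n\colon B_n\to GL(n-1,\Z[t,t^{-1}])$ has a kernel for $n\ge5$ (\cite{Mo}, \cite{LP}, \cite{Bi}), while a recent preprint \cite{BBB} announces that $\beta_4$ is faithful. Modulo a prime, $\beta_4$ can acquire a kernel. Cooper and Long showed this for $p=2$ in \cite{CL1} and for $p=3$ in \cite{CL2}, and Gibson, Williamson and Yacobi \cite{GWY} did so for $p=5$ by a computer search. See \cite{LS} and \cite{Le} for more on these kernels. The main theorem of \cite{CL2} is a presentation for a unitary group containing the image of $\beta_4\otimes\Z_3$. Our purpose is to give a simple and complete proof of it.

Let $\Z_3$ be the field with three elements, and put $R=\Z_3[t,t^{-1}]$ and $K=\Z_3(t)$. A bar denotes the involution $t\mapsto 1/t$, and $*$ the conjugate transpose. Squier \cite{Sq} showed that Burau matrices satisfy $A^*JA=J$, where $s^2=t$ and
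\[
J=-(sV+s^{-1}V^T),\qquad V=\begin{pmatrix}1&0&0\\-1&1&0\\0&-1&1\end{pmatrix}.
\]
Let $\Gamma$ be the group of all $A\in GL(3,R)$ with $A^*JA=J$, taken modulo the scalars $\pm t^k$. This is the group $Isom_J(\Delta)$ presented in \cite{CL2}. Let $x,y\in\Gamma$ be the images of the braids $\sigma_1\sigma_2\sigma_3$ and $\sigma_1\sigma_2\sigma_3\sigma_1$, and let
\[
u=\begin{pmatrix}2+t+t^2&2+t^2&2+2t+2t^2\\2+2t^2&2+t+2t^2&2+t+t^2\\2+t&2+t&2+2t\end{pmatrix}.
\]
We abbreviate some words in these letters:
\begin{gather*}
w=u^{-1}x^{-1}y^{-1}xyxy,\qquad \sigma=x^2yx,\qquad T=xyx,\\
S=\sigma u^2,\qquad D=S^2,\qquad m=DT,\qquad m_k=D^{-k}mD^k,\qquad h=(u^3m)^2 .
\end{gather*}

\begin{theorem}[Cooper--Long]\label{main}
The group $\Gamma$ is presented by the generators $x,y,u$ and the relations
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\theenumi)}}
\item $x^4=y^3=u^6=1$
\item $[x^2,yxy]=1$
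\item $[x,w]=1$
\item $[yxy,w]=1$
\item $[T,u^2]=1$
\item $[\sigma,u^3]=1$
\item $(u^2\sigma)^2=(\sigma u^2)^2$
\item $m^3=1$, and each of $h$ and $[m,m_k]$ $(k\ge1)$ commutes with $D$, $T$ and $u$.
\end{enumerate}
\end{theorem}

Relations (1)--(7) are exactly those of \cite{CL2}. The last item there is an infinite family of nilpotence relations which is not printed, and (8) is an explicit such family. Along with the theorem we recover its best known consequence.

\begin{corollary}[Cooper--Long]\label{unfaithful}
The representation $\beta_4\otimes\Z_3$ is not faithful.
\end{corollary}

The proof of the theorem outlined in \cite{CL2}, which is the only one we know, uses the action of $\Gamma$ on a Euclidean building $\Delta$. It calculates the stabilisers of infinitely many orbits of vertices, partly by enumeration and partly by induction. It then assembles the quotient complex and applies the theory of complexes of groups.

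We keep the building but need none of that analysis. Every vertex outside the orbit of the standard lattice singles out an isotropic line, and the vertices belonging to one line form a connected set. Collapsing these sets leaves a graph with two orbits of vertices. One stabiliser is cyclic of order four, and the other is a group of triangular matrices. The triangles that survive are read off from the projective plane over $\Z_3$.

We quote two standard results. To state them, let $\cO\subset K$ be the ring of rational functions of degree at most $0$, so that $\overline\cO$ is the local ring at $t=0$. An $\cO$--\emph{lattice} is the $\cO$--span of a basis of $K^3$, and similarly for $\overline\cO$. The vertices of $\Delta$ are the $\cO$--lattices up to scalar multiples, and its triangles are the chains $\Lambda\subsetneq\Lambda'\subsetneq\Lambda''\subsetneq t\Lambda$.
\begin{itemize}
\item[(A)] The complex $\Delta$ is connected and simply connected \cite{Br1}.
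\item[(B)] Given an $\cO$--lattice $\Lambda$ and an $\overline\cO$--lattice $\Lambda'$, there are a basis $b_1,b_2,b_3$ of $R^3$ and integers $k_i$ with $\Lambda'=\bigoplus\overline\cO b_i$ and $\Lambda=\bigoplus\cO t^{k_i}b_i$. This is the Birkhoff--Grothendieck splitting of vector bundles on the projective line; see \cite{HM}.
\end{itemize}

Several of the ideas are borrowed. The use of $J$ together with $\Delta$ comes from \cite{CL1} and \cite{CL2}, as does the argument that an isometry fixing the standard lattice is constant. Treating vertices as vector bundles and separating off the cusps goes back to Serre \cite{Se}; see \cite{ABLL} for unitary groups acting on trees. Six of our nine reflections are the band generators of \cite{BKL}, whose relation to buildings appears in \cite{BM}. Lemma~\ref{cox} is a version of the classical formula for a Coxeter element \cite{Ho}, and Lemma~\ref{forms} uses the asymmetry of a bilinear form as in \cite{Ri}. The final covering argument is the standard one behind \cite{Br2}.

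\begin{remark}
Cooper and Long also report that the program GAP, applied to (1)--(7), shows that $x$ and $y$ generate a subgroup of finite index. We neither use nor redo that computation. Our proof of Corollary~\ref{unfaithful}, in Section~3, is independent of it and of the building.
\end{remark}

\section{The proof for $p=3$}

Let $G$ be the abstract group with the presentation in Theorem~\ref{main}. We first check the relations in $\Gamma$, then describe the vertices of $\Delta$, and finally show that $G\to\Gamma$ is an isomorphism.

Put $W=\Z_3^3\subset R^3$ and $V(a,b)=a^TVb$. We replace $J$ by its multiple
\[
\ip ab=a^*(tV+V^T)b,\qquad\text{for which}\qquad \ip ba=t\,\overline{\ip ab}.
\]
Every basis of $R^3$ has Gram determinant $\delta=(1+t)(1+t^2)$, because the units $\pm t^k$ of $R$ have norm $1$.

\paragraph{Reflections.}
Let $e_1,e_2,e_3$ be the standard basis, put $e_0=-e_1-e_2-e_3$, and read indices modulo $4$. Then $V(e_i,e_j)$ is $1$ for $j=i$, is $-1$ for $j=i-1$, and is $0$ otherwise. So the map $X\colon e_i\mapsto e_{i+1}$ preserves $V$ and satisfies
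\[
V(a,b)=-V(Xb,a).
\]
The thirteen lines of $W$ fall into five $X$--orbits, of sizes $4,2,2,1,4$, spanned by
\[
e_i,\qquad d_i=e_i+e_{i+1},\qquad q_i=e_i-e_{i+2},\qquad z=e_1+e_3,\qquad v_i=e_i-e_{i+1}.
\]
The values of $V(a,a)$ on these are $1,1,-1,-1,0$, so only the $v_i$ are isotropic. The planes $a^\perp=\{b\in W: V(a,b)=0\}$ contain the following lines.
\[
\begin{array}{c|c|c|c|c}
e_0^\perp&d_1^\perp&q_1^\perp&z^\perp&v_2^\perp\\ \hline
e_1,e_2,d_1,v_1&e_1,e_3,z,q_1&z,d_0,v_1,v_3&d_0,d_1,q_0,q_1&e_0,q_1,v_1,v_2
\end{array}
\]

Each of the nine non-isotropic lines gives a reflection
\[
r_a(b)=b-\frac{\ip ab}{V(a,a)}\,a .
\]
It multiplies $a$ by $-t$ and fixes the orthogonal complement of $a$, so it is unitary. The Burau matrix of $\sigma_i$ is $r_{e_i}$. Call $(a,b,c)$ a \emph{triangular basis} of $W$ if its members are non-isotropic and $V(a,b)=V(a,c)=V(b,c)=0$. Since $V$ is nondegenerate, any non-isotropic $a,b$ with $V(a,b)=0$ begin a triangular basis, which is unique up to sign.

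\begin{lemma}\label{cox}
For every triangular basis, $r_ar_br_c=tX$.
\end{lemma}

\begin{proof}
Apply $r_c$, $r_b$, $r_a$ in turn to $\xi\in W$. The result is $\xi-\zeta$ with $\zeta=\lambda_aa+\lambda_bb+\lambda_cc$, where
\begin{gather*}
\lambda_cV(c,c)=\ip c\xi,\qquad \lambda_bV(b,b)=\ip b\xi-\lambda_cV(c,b),\\
\lambda_aV(a,a)=\ip a\xi-\lambda_bV(b,a)-\lambda_cV(c,a).
\end{gather*}
These equations say that $V(\zeta,e)=\ip e\xi$ for $e=a,b,c$. But $\ip e\xi=tV(e,\xi)+V(\xi,e)=V(\xi-tX\xi,e)$, so $\zeta=\xi-tX\xi$.
\end{proof}

Thus $x=X$, $y=Xr_{e_1}$ and $\sigma=r_{e_0}$ in $\Gamma$. Moreover
\[
r_{e_0}^{-1}=\begin{pmatrix}1-t^{-1}&0&-1\\-t^{-1}&1&-1\\-t^{-1}&0&0\end{pmatrix},\qquad
r_{q_1}=\begin{pmatrix}2+t&t-1&-1-t\\0&1&0\\-1-t&1-t&2+t\end{pmatrix},
\]
and multiplying gives $u=-t\,r_{e_0}^{-1}r_{q_1}$. From now on we represent $u$ by $r_{e_0}^{-1}r_{q_1}$.

\begin{lemma}\label{rho}
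The relations $x^4=y^3=1$, {\rm(2)}, {\rm(3)} and {\rm(4)} hold in $\Gamma$. To each non-isotropic line $a$ one can attach a word $\rho(a)$ representing $r_a$, with $\rho(e_0)=\sigma$ and $\rho(q_1)=\sigma u$, so that in $G$
\[
\rho(Xa)=x\rho(a)x^{-1},\qquad \rho(a)\rho(b)\rho(c)=x\quad\text{for every triangular basis }(a,b,c).
\]
\end{lemma}

\begin{proof}
Put $\rho(e_i)=x^i\sigma x^{-i}$, $\rho(q_1)=\sigma u$, $\rho(d_0)=(yxy)^{-1}$ and $\rho(z)=wx^2$. Cancellation, using only $x^4=1$, gives
\[
\rho(e_1)\rho(e_2)\rho(e_3)=x^{-1}y^3x^2,\qquad
\rho(e_3)\rho(e_1)\rho(d_0)=x,\qquad
\bigl(x^{-1}\rho(d_0)x\bigr)\rho(q_1)\rho(z)=x .
\]
In $\Gamma$ we have $x^4=1$, $\rho(e_i)=r_{e_i}$ and $\rho(q_1)=r_{q_1}$. Compare the three identities with Lemma~\ref{cox} for $(e_1,e_2,e_3)$, $(e_3,e_1,d_0)$ and $(d_1,q_1,z)$. This gives $y^3=1$, $\rho(d_0)=r_{d_0}$ and $\rho(z)=r_z$. Now (2), (3) and (4) follow from $X^2d_0=-d_0$, $Xz=-z$ and $\ip z{d_0}=0$.

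In $G$, the third identity places $\rho(q_1)$ in the subgroup generated by $x$, $yxy$ and $w$. By (2)--(4), $x^2$ and $w$ are central in this subgroup. So the rule $\rho(Xa)=x\rho(a)x^{-1}$ extends $\rho$ consistently to all nine lines. The product relation holds for the three bases above, and also for $(d_1,z,q_1)$, since $\rho(z)$ commutes with $\rho(q_1)$. It is preserved by $X$ and by the move $(a,b,c)\mapsto(b,c,X^{-1}a)$. We therefore have it for $(e_1,e_2,e_3)$ and for
\begin{gather*}
(e_3,e_1,d_0)\mapsto(e_1,d_0,e_2)\mapsto(d_0,e_2,e_0),\\
(d_1,q_1,z)\mapsto(q_1,z,d_0)\mapsto(z,d_0,q_0),\\
(d_1,z,q_1)\mapsto(z,q_1,d_0)\mapsto(q_1,d_0,z).
\end{gather*}
Up to the action of $X$, every non-isotropic pair $(a,b)$ in the table begins one of these ten bases.
\end{proof}

\paragraph{Cusps.}
A \emph{cusp} is an isotropic line in $K^3$. We name it by a primitive vector $v\in R^3$, which is unique up to a unit. Distinct cusps have $\ip v{v'}\ne0$, since a nondegenerate form in dimension three has no totally isotropic plane. Call them \emph{linked} if $\ip v{v'}$ is a unit of $R$.

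We have $\ip{v_1}{v_2}=-t$, $\ip{v_2}{v_1}=-1$ and $\ip{v_2}z=-\ip{v_1}z=1+t$. So $v_1$ and $v_2$ are linked, and
\[
g=z+(1+t)v_1-(1+t^{-1})v_2
\]
is orthogonal to both. The vectors $v_1,g,v_2$ form a basis of $R^3$, and its Gram determinant shows that $\ip gg$ equals $f=-\delta/t$.

\begin{lemma}\label{cusps}
The group $\Gamma$ is transitive on cusps and on ordered pairs of linked cusps. No three cusps are pairwise linked.
\end{lemma}

\begin{proof}
Extend a cusp $v$ to a basis $v,b,c$ of $R^3$ with $\ip vb=0$, and let $\lambda=\ip vc$. Then $\delta=-t\lambda\bar\lambda\ip bb$. The two irreducible factors of $\delta$ are distinct, and each is self-conjugate up to a unit. Hence $\lambda$ is a unit, and we rescale $c$ to make it $-t$. Then $c+\frac12\ip cc v$ is a cusp linked to $v$.

Given any linked pair, scaled so that $\ip v{v'}=-t$, the plane it spans splits off orthogonally from $R^3$. A generator $g'$ of the complement has $\ip{g'}{g'}=f$, by the determinant. So $(v_1,g,v_2)\mapsto(v,g',v')$ is unitary. This proves both transitivity statements.

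Three pairwise linked cusps would have Gram determinant $\pm(t^k+t^{3-k})$ for some $k$. This is not divisible by $1+t^2$, whereas every Gram determinant of three vectors in $R^3$ is divisible by $\delta$.
\end{proof}

Let $P\le\Gamma$ be the stabiliser of the cusp $v_1$, and let $\widetilde P\le G$ be the subgroup generated by $D$, $T$ and $u$.

\begin{lemma}\label{parabolic}
The remaining relations hold in $\Gamma$, so there is a homomorphism $\varphi\colon G\to\Gamma$. It maps $\widetilde P$ isomorphically onto $P$. The stabiliser of the cusp $v_2$ in $P$ is generated by $D$ and $u^3$.
\end{lemma}

\begin{proof}
We use the basis $v_1,g,v_2$. A unitary matrix fixing the cusp $v_1$ is upper triangular. Its diagonal entries are units, and the outer two are equal. So each element of $P$ is uniquely $n(\lambda,\mu)\diag(\pm t^j,1,\pm t^j)$, with equal signs, where
\[
n(\lambda,\mu)=\begin{pmatrix}1&f\bar\lambda&\mu\\0&1&\lambda\\0&0&1\end{pmatrix},\qquad
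\lambda,\mu\in R,\qquad \mu+t\bar\mu=f\lambda\bar\lambda .
\]
It fixes the cusp $v_2$ exactly when $\lambda=\mu=0$. The multiplication rule is
\[
n(\lambda,\mu)\,n(\lambda',\mu')=n(\lambda+\lambda',\ \mu+\mu'+f\bar\lambda\lambda').
\]
The elements $n(0,\mu)$ form a central subgroup $Z$ of $P$. It is a $\Z_3$--vector space, with a basis given by $\mu=t^j-t^{1-j}$ for $j\ge1$.

Since $e_0=v_2-v_1$ and $q_1=v_1+v_2$, both $\sigma$ and $u$ fix $g$, and the reflection formula gives
\[
\sigma v_1=v_2,\qquad \sigma v_2=tv_1+(1-t)v_2,\qquad uv_1=-v_1,\qquad uv_2=(t-1)v_1-v_2 .
\]
Hence $u^2=n(0,t-1)$ and $u^3=\diag(-1,1,-1)$. Also $Sv_1=v_2$ and $Sv_2=tv_1$, so $D=\diag(t,1,t)$. Next, $T=X^{-1}\sigma$, and $X^{-1}$ sends $v_1,z,v_2$ to $z-v_2,-z,v_1$. This gives
\[
T=\begin{pmatrix}1&f&1+t-t^2\\0&t&t\\0&0&1\end{pmatrix}.
\]
So in $\Gamma$ we have
\[
m_k=n(t^k,\,1+t-t^2),\qquad h=n(0,\,t^{-1}-t^2),\qquad [m,m_k]=n\bigl(0,\,f(t^k-t^{-k})\bigr).
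\]
The relation $u^6=1$ and (5)--(8) are now visible, once we note that (7) says that $u^2$ commutes with $D$. The elements $u^2$, $h$ and $[m,m_k]$, $k\ge1$, form a basis of $Z$, because their entries $\mu$ have degrees $1$, $2$ and $k+2$.

Now work in $\widetilde P$. By (5), (7) and (8), the elements $u^2$, $h$ and $[m,m_k]$ are central. Conjugation by $D$ gives $[m_i,m_{i+k}]=[m,m_k]$. By (6), $u^3$ commutes with $D$, so $u^3m_ku^{-3}=hm_k^{-1}$. From $m^3=1$ we then get $h^3=1$ and $[m,m_k]^3=1$. Since $T=D^{-1}m$, these rules put every element of $\widetilde P$ in the form
\[
\Bigl(\prod_k m_k^{\alpha_k}\Bigr)\,\zeta\,D^ju^{3i}.
\]
Here the product is finite and in increasing order of $k$, $\alpha_k\in\Z_3$, $i\in\{0,1\}$, and $\zeta$ is a product of the central elements just listed, with exponents in $\Z_3$. Every element of $P$ has exactly one such expression: the diagonal determines $i$ and $j$, the entry $\lambda=\sum\alpha_kt^k$ determines the $\alpha_k$, and what is left lies in $Z$.
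\end{proof}

\paragraph{The vertices of the building.}
Let $I=\cO^3$. As in \cite{CL2}, vertices in the orbit $\Gamma I$ are called \emph{group points}. We need one fact about forms on $W$.

\begin{lemma}\label{forms}
Every bilinear form $V'$ on $W$ with $\det(tV'+V'^T)=\delta$ is isomorphic to $V$. The isometries of $V$ are the maps $\pm X^i$.
\end{lemma}

\begin{proof}
The leading coefficient gives $\det V'=1$. Define $X'$ by $V'(a,b)=-V'(X'b,a)$. It is an isometry with characteristic polynomial $\delta$. So $W$ is the sum of the line $\ker(X'+1)$ and the plane $\ker(X'^2+1)$, and these are orthogonal on both sides. For $d\ne0$ in the plane, the form has matrix $\alpha\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$ in the basis $d,X'd$, where $\alpha=V'(d,d)\ne0$. The four vectors $\pm d,\pm X'd$ have value $\alpha$, and the four vectors $\pm d\pm X'd$ have value $-\alpha$. The value on a generator $z'$ of the line is forced by $\det V'=1$.

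Thus there are exactly eight bases $(z',d,X'd)$ with $V'(d,d)=1$, and the matrix of $V'$ in any of them does not depend on $V'$. This proves the first statement. The isometries of $V$ commute with $X$ and so permute its eight bases freely. Hence the eight maps $\pm X^i$ are all of them.
\end{proof}

Given a lattice $\Lambda$ and a cusp $v$, multiply $v$ by a power of $t$ so that $\Lambda\cap Kv=\cO v$, and define the \emph{height}
\[
\eta_v(\Lambda)=1-\max_{b\in\Lambda}\deg\ip vb .
\]
It depends only on the cusp and the vertex, and $\eta_{\gamma v}(\gamma\Lambda)=\eta_v(\Lambda)$ for $\gamma\in\Gamma$. Heights of adjacent vertices differ by at most $1$. Indeed, if $\Lambda\subset\Lambda'\subset t\Lambda$, then passing to $\Lambda'$ raises the maximum by $0$ or $1$, and rescaling $v$ lowers it by $0$ or $1$. The \emph{horoball} $H_v$ is the subcomplex spanned by the vertices with $\eta_v\ge1$.

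\begin{lemma}\label{horo}
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\item Distinct horoballs are disjoint. If an edge joins $H_v$ to $H_{v'}$, with $v\neq v'$, then $v$ and $v'$ are linked.
\item Each horoball is connected.
\item The vertices lying in no horoball are exactly the group points.
\item The stabiliser of $I$ in $\Gamma$ is generated by $x$ and has order four.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Scale distinct cusps $v,v'$ for $\Lambda$ as above. Then $\deg\ip v{v'}\le1-\eta_v(\Lambda)$ and $\deg\ip{v'}v\le1-\eta_{v'}(\Lambda)$. By the symmetry of the form, the nonzero Laurent polynomial $\ip v{v'}$ involves only powers $t^j$ with
\[
\eta_{v'}(\Lambda)\le j\le 1-\eta_v(\Lambda).
\]
So the two heights have sum at most $1$, and if the sum is $1$ the cusps are linked. Both claims follow, since a vertex adjacent to $H_{v'}$ has $\eta_{v'}\ge0$.

(b) The operation $\Lambda\mapsto\Lambda+t(\Lambda\cap Kv)$ moves each vertex to a neighbour. It raises $\eta_v$ by $1$, because $\ip vv=0$. It commutes with scalars and preserves inclusions, so it takes paths to paths. Join two vertices of $H_v$ by a path in $\Delta$ and apply the operation until the whole path lies in $H_v$. The endpoints travel inside $H_v$ as we do so.

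(c) If $v$ is scaled for $I$, then $v^*$ is a nonzero row of polynomials in $t$. As $V$ is invertible, $v^*(tV+V^T)$ has degree at least $1$. So $\eta_v(I)\le0$, and no group point lies in a horoball.

Now let $\Lambda$ be any lattice. Apply (B) to $\Lambda$ and its dual
\[
\Lambda'=\{a\in K^3:\ip ab\in t\cO\text{ for all }b\in\Lambda\},
\]
which is an $\overline\cO$--lattice. By duality the matrix $\bigl(t^{-1}\ip{b_i}{t^{k_j}b_j}\bigr)$ lies in $GL(3,\cO)$. Its determinant is $t^{k_1+k_2+k_3-3}\delta$, so $k_1+k_2+k_3=0$. Also $\deg\ip{b_i}{b_j}\le1-k_j$, so by symmetry $\ip{b_i}{b_j}$ involves only powers $t^l$ with $k_i\le l\le1-k_j$.

If some $k_i\ge1$, then $b_i$ is a cusp and $\eta_{b_i}(\Lambda)\ge k_i\ge1$. Otherwise every $k_i$ is $0$, and the Gram matrix is $tV'+V'^T$ for a constant matrix $V'$. By Lemma~\ref{forms}, a constant change of basis makes $V'=V$. The matrix with columns $b_i$ is then unitary and carries $I$ to $\Lambda$.

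(d) An element fixing the vertex $I$ is represented by a unitary $A\in GL(3,R)\cap GL(3,\cO)$. The matrix $M=V+t^{-1}V^T$ lies in $GL(3,\cO)$, and hence so does $A^*=MA^{-1}M^{-1}$. Thus $A$ is constant, and $A=\pm X^i$ by Lemma~\ref{forms}.
\end{proof}

Direct an edge $\Lambda\to\Lambda'$ when $\Lambda\subset\Lambda'$ has index $3$. Every triangle is then a directed cycle. For each line $a$ of $W$ there are two neighbours $a^-\to I\to a^+$, namely
\[
a^+=I+\cO ta,\qquad a^-=t^{-1}I+\cO a^\perp=\{b\in I:\deg\ip ab\le0\}.
\]
These are all the neighbours of $I$. The triangles at $I$ are the cycles $a^-\to I\to b^+\to a^-$ with $V(a,b)=0$.

If $a$ is non-isotropic, then $a^\pm=r_a^{\pm1}I$: the reflection formula gives $r_a^{\pm1}I\subset a^\pm$, and $\det r_a=-t$ gives equality. If $a$ is isotropic, then $a^+$ and $a^-$ both lie in $H_a$, directly from the definition of height.

\paragraph{The covering argument.}
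Form a graph $Y$ from the $1$--skeleton of $\Delta$ by collapsing each horoball to a vertex, named by its cusp, and identifying parallel edges. Let $\pi$ be the collapsing map. The vertices of $Y$ form the two orbits $\Gamma I$ and $\Gamma v_1$, and we know their neighbours.
\begin{itemize}
\item The neighbours of $I$ are the eighteen group points $r_a^{\pm1}I$ and the four cusps $v_i$.
\item Consequently the group points adjacent to $v_1$ form the orbit $PI$. The group $P$ acts freely on it, since $x$ permutes the $v_i$ freely.
\item The cusps adjacent to $v_1$ form the orbit $Pv_2$. This follows from Lemmas~\ref{horo}(a) and~\ref{cusps} and the edge $v_1^+\to v_2^-$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\widetilde Y$ be the graph with vertex set $G/\langle x\rangle\sqcup G/\widetilde P$, with base cosets $\tilde I$ and $\tilde v$, whose edges are the $G$--translates of
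\[
\{\tilde I,\rho(a)\tilde I\},\qquad\{\tilde I,\tilde v\},\qquad\{\tilde v,x\tilde v\}.
\]
It is connected, because $x$ and $\widetilde P$ generate $G$. There is a $\varphi$--equivariant map $\widetilde Y\to Y$ with $\tilde I\mapsto I$ and $\tilde v\mapsto v_1$.

\emph{This map is a covering.} By Lemma~\ref{rho}, the neighbours of $\tilde I$ are the $\rho(a)^{\pm1}\tilde I$ and the $x^i\tilde v$. They map bijectively to the neighbours of $I$. Next, since $\sigma=xT$ and $T,u\in\widetilde P$,
\[
x\tilde v=\sigma\tilde v=\sigma u\tilde v=S\tilde v.\tag{$\dagger$}
\]
As $S^2\in\widetilde P$, the element $S$ exchanges $\tilde v$ and $x\tilde v$. So the neighbours of $\tilde v$ form the two orbits $\widetilde P\tilde I$ and $\widetilde PS\tilde v$. The first maps bijectively to $PI$, because $\widetilde P\cong P$ acts freely there. The second maps bijectively to $Pv_2$, because the generators $D$ and $u^3$ of the stabiliser of $v_2$ commute with $S$ in $G$, by (6), and so fix $S\tilde v$.

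Since $Y$ is connected, the covering is onto. So $\varphi(G)$ is transitive on group points and contains the stabiliser of $I$, which shows that $\varphi$ is onto. By Lemmas~\ref{parabolic} and~\ref{horo}(d), $\ker\varphi$ acts simply transitively on each fibre. It remains to show that the covering has one sheet.

\emph{The image under $\pi$ of the boundary of each triangle lifts to closed paths.} It is enough to find one closed lift for one triangle in each $\Gamma$--orbit. We sort the triangles by the number of their vertices that are group points.
\begin{itemize}
\item \emph{Three.} The triangle is $a^-,I,b^+$, where $(a,b,c)$ is a triangular basis. The vertex $\rho(b)\tilde I$ is adjacent to $\rho(b)\rho(c)\tilde I=\rho(a)^{-1}\tilde I$, so the lift closes.
\item \emph{Two.} We may take the triangle to be $a^-,I,v_1^+$ with $a$ non-isotropic. The condition $V(a,v_1)=0$ means $a\in v_2^\perp$, so $a$ is $e_0$ or $q_1$. In both cases $\rho(a)\tilde v=x\tilde v$ by $(\dagger)$. This vertex is adjacent to $\tilde I$, so $\tilde v$ is adjacent to $\rho(a)^{-1}\tilde I$.
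\item \emph{One.} The triangle is $a^-,I,v_1^+$ with $a=v_1$ or $a=v_2$. Its image is an edge, or is the cycle $v_2,I,v_1$, which lifts to $x\tilde v,\tilde I,\tilde v$.
\item \emph{None.} By Lemmas~\ref{horo}(a) and~\ref{cusps}, the triangle meets at most two horoballs. Its image is an edge or a vertex.
\end{itemize}

By (A), the map $\pi$ therefore lifts to a map from the $1$--skeleton of $\Delta$ to $\widetilde Y$. The lift is constant on each horoball, since horoballs are connected. So it descends to a section $Y\to\widetilde Y$. A connected covering with a section has one sheet, and hence $\ker\varphi=1$.
\end{proof}

\section{A braid in the kernel}

The idea is to find a braid which fixes the isotropic vector $v_1$. In this section $x=\sigma_1\sigma_2\sigma_3$ denotes the braid itself. Put
\[
\sigma_0=x^{-1}\sigma_1x,\qquad \tau_1=\sigma_1\sigma_2\sigma_1^{-1},\qquad \tau_2=\sigma_2\sigma_3\sigma_2^{-1}.
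\]
Modulo $3$, the Burau matrices of $x,\sigma_0,\tau_1,\tau_2$ are $tX,r_{e_0},r_{d_1},r_{d_2}$. Define
\[
\kappa=x^{-2}\,(\tau_2^{-1}\tau_1)\,\sigma_0\,(\tau_2\tau_1^{-1})\,x^{-1}\,(\sigma_1\sigma_2)^4 .
\]

\begin{proof}[Proof of Corollary~\ref{unfaithful}]
We show that $\kappa^3$ is a nontrivial element of the kernel. The vector $z$ is orthogonal to $d_1$ and $d_2$, and $\ip{d_1}{d_2}=t-1=-\ip{d_2}{d_1}$. Also
\[
v_0=-z-d_1,\qquad v_1=z-d_2,\qquad v_2=-z+d_1,\qquad v_3=z+d_2 .
\]
The reflection formula gives $\sigma_1\sigma_2v_1=tv_1$ and
\begin{align*}
\tau_2\tau_1^{-1}(tv_0)&=-tz+d_1+(t-1)d_2=(1-t)v_1+v_2,\\
\sigma_0\bigl((1-t)v_1+v_2\bigr)&=tv_1+(t-1)v_2,\\
\tau_1^{-1}\tau_2\,v_3&=z+(t-1)d_1-td_2=tv_1+(t-1)v_2 .
\end{align*}
Applying the factors of $\kappa$ from right to left, with the middle three taken together, we obtain
\[
v_1\mapsto t^4v_1\mapsto t^3v_0\mapsto t^2v_3\mapsto v_1 .
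\]
So the matrix $A$ of $\kappa$ fixes $v_1$. Being unitary, it is triangular in the basis $v_1,g,v_2$, with outer diagonal entries $1$. The exponent sum of $\kappa$ is $0$, so $\det A=1$ and $A$ is unipotent. In characteristic $3$ this gives $A^3-1=(A-1)^3=0$.

Finally, consider the homomorphism $B_4\to SL(2,\Z)$ with $\sigma_1,\sigma_3\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ and $\sigma_2\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. It sends both $x^2$ and $(\sigma_1\sigma_2)^3$ to $-1$, and it sends $\kappa$ to
\[
\begin{pmatrix}5&2\\2&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&2\\2&5\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}=\begin{pmatrix}64&45\\27&19\end{pmatrix}.
\]
This matrix has infinite order, so $\kappa^3\ne1$.
\end{proof}

\section{The case $p=5$}

Lemma~\ref{cox} and the height function make sense modulo any prime. The table of lines is particular to $p=3$, and the proofs of Lemmas~\ref{cusps} and~\ref{forms} use the irreducibility of $1+t^2$. That polynomial splits modulo $5$, where Cooper and Long find a quotient complex with three ends. We make no claim about that case, for which a kernel element is given in \cite{GWY}.

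\end{document}
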